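\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\eg}{\mathsf{eg}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\inter}{\operatorname{int}}
\renewcommand{\phi}{\varphi}

\title{Approximating the Euler genus by improving a drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Sidiropoulos showed that an $n$-vertex graph of maximum degree $\Delta$ and Euler genus $g$ can be drawn, in polynomial time, in a surface of Euler genus $O(\Delta^2g^{12}\log^{19/2}n)$. We give a short proof of their theorem, with the better bound $O(\Delta^2g^6\log(\Delta g+2))$. Our algorithm starts from an arbitrary drawing. It keeps the vertices that this drawing surrounds by many nested disks, and redraws the rest. This turns Euler genus $h$ into Euler genus $O(\Delta g^3\sqrt{h\log 2h})$, and repeating the step gives the result.
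\end{abstract}

\section{Introduction}

A \emph{drawing} of a graph in a closed surface $\calS$ represents its vertices by distinct points and its edges by arcs that do not cross. The \emph{Euler genus} of $\calS$ is $2-\chi(\calS)$, where $\chi$ is the Euler characteristic. We write $\eg(G)$ for the least Euler genus of a surface in which $G$ has a drawing, and call a drawing in such a surface \emph{optimal}.

Computing the genus is NP-hard \cite{Tho89}. It takes linear time when the genus is fixed \cite{Moh99,KMR08}, but the dependence on the genus is at least exponential in these algorithms. For graphs of bounded degree, Chen, Kanchi and Kanevsky \cite{CKK97} found an $O(\sqrt n)$-approximation. Chekuri and Sidiropoulos \cite{CS13} then gave a polynomial-time algorithm that either finds a drawing of Euler genus $O(\Delta^2g^{12}\log^{19/2}n)$ or determines that $\eg(G)>g$. Building on their reduction, Kawarabayashi and Sidiropoulos \cite{KS15} obtained the bound $O(g^{256}\log^{189}n)$ with no restriction on the degree. The same authors later obtained an $O(\log^{2.5}n)$-approximation for bounded degree \cite{KS19}. That guarantee is much stronger than ours when $g$ is large, and our comparison with \cite{KS19} is limited to its stated result.

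\paragraph{Our results.}
The purpose of this paper is to give a short proof of the theorem of \cite{CS13}. The proof also improves its bound.

\begin{theorem}[Main result]\label{thm:main}
Let $G$ be a graph of maximum degree $\Delta$, and let $g\ge0$ be an integer. In polynomial time, one can either draw $G$ in a surface of Euler genus $O(\Delta^2g^6\log(\Delta g+2))$, or correctly report that $\eg(G)>g$.
\end{theorem}

\begin{remark}
Every graph can easily be drawn with Euler genus at most $|E(G)|$, so we may assume $g\le n^2$. The logarithm is then $O(\log n)$. Thus Theorem~\ref{thm:main} contains Theorem~1.1 of \cite{CS13}, for all $\Delta$ and $g$.
\end{remark}

\subsection{Overview of the algorithm}

\paragraph{The earlier approach.}
The algorithm of \cite{CS13} removes irrelevant parts of the graph until a \emph{skeleton} of small treewidth remains. It cuts the skeleton into planar pieces, with \emph{frames} attached so that the removed parts can be put back. We keep this outline. Most of the work in \cite{CS13} goes into finding the irrelevant parts with no drawing at hand. The graph is normalized, flat grid minors are computed one at a time, each yields a patch valid in every optimal drawing, and overlapping patches are merged. We need none of these steps.

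\paragraph{Using a bad drawing.}
Suppose that we have some drawing $\phi$, of Euler genus $h$, and let $g=\eg(G)$. Call a vertex \emph{deep} if $\phi$ surrounds it by $g+2$ nested disks. All deep vertices can be read off from $\phi$ at once, and one exchange argument shows that some optimal drawing agrees with $\phi$ around all of them. The remaining vertices form our skeleton.

\paragraph{Why the drawing improves.}
A grid of side about $g\sqrt h$ contains more than $h$ disjoint subgrids of side $2g+5$. One of these is drawn inside a disk, so its center is deep. Hence the skeleton has no such grid minor, and its treewidth grows only as $\sqrt h$. The cost of redrawing the skeleton is nearly proportional to its treewidth. So the new drawing is better than $\phi$ unless $h$ is already small. Grid minors appear only in this analysis, and the algorithm never looks for one.

\paragraph{Sources of the ideas.}
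Skeletons, frames, and the counting of disjoint nonplanar framed pieces come from \cite{CS13}. Lemma~\ref{lem:agree} adapts Mohar's argument on nested cycles \cite{Moh92}, and Lemma~\ref{lem:tw} adapts Thomassen's argument for finding a flat subgrid \cite{Tho97}. The scan in Lemma~\ref{lem:partition} is the usual packing argument on a tree decomposition \cite{RS86}. We prove all three lemmas in full. Exact algorithms have used a known drawing to discard many irrelevant vertices at once \cite{RRSS93,KMR08,GKST25}. Improving a given solution is the idea of iterative compression \cite{RSV04}, which has been combined with irrelevant vertices for deletion problems \cite{MS12,KP19}. Our contribution is to let a far-from-optimal drawing define the skeleton, and to use the square root in Lemma~\ref{lem:tw} to improve that drawing.

\subsection{Organization}
Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main} from one lemma about the skeleton, and Section~\ref{sec:skeleton} proves that lemma.

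\section{Preliminaries}\label{sec:prelim}

Loops and parallel edges do not affect the Euler genus, so we take the input graph to be simple. A set of vertices is \emph{connected} if it induces a connected subgraph. See \cite{MT01} for background on surfaces.

A compact connected surface with $b$ boundary circles has $\chi\le2-b$. If $b\ge1$ and $\chi>0$, it is a disk. Gluing along a boundary circle does not change the total Euler characteristic, and gluing along a boundary interval lowers it by one. Any edge can be added to a drawing by attaching a handle, which lowers $\chi$ by two.

A drawing is \emph{cellular} if all its faces are open disks. Such drawings are stored as rotation systems with edge signatures. To \emph{cap} a drawing of a connected graph, keep a thin neighborhood of the graph and fill each of its boundary circles with a disk. The result is cellular. Capping strictly lowers the Euler genus unless the drawing was already cellular, so optimal drawings of connected graphs are cellular. If the graph is not a cycle, a face of a cellular drawing is determined by its boundary walk. Two drawings \emph{share} a face if they have a face with the same boundary walk.

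We use planarity testing \cite{HT74}, Whitney's theorem that a 3-connected planar graph has a unique drawing in the sphere, and the following three results.

\begin{theorem}[Stahl and Beineke \cite{SB77}]\label{thm:blocks}
The Euler genus of a graph is the sum of the Euler genera of its blocks. In particular, a surface of Euler genus $g$ contains at most $g$ disjoint nonplanar graphs.
\end{theorem}

\begin{theorem}[Demaine, Fomin, Hajiaghayi and Thilikos \cite{DFHT05}]\label{thm:grid}
A graph of Euler genus at most $g$ with no $(r\times r)$-grid minor has treewidth $O((g+1)r)$.
\end{theorem}

\begin{theorem}[Feige, Hajiaghayi and Lee \cite{FHL08}]\label{thm:fhl}
For a graph of treewidth $t$, a tree decomposition of width $O(t\sqrt{\log(t+2)})$ can be found in polynomial time.
\end{theorem}

\section{The algorithm}\label{sec:algorithm}

We first describe one improvement step. Except in the proof of Theorem~\ref{thm:main}, $G$ is 2-connected, $g=\eg(G)\ge1$, and $\phi$ is a given cellular drawing of $G$ in a surface $\calS$ of Euler genus $h\ge g$. The step uses the number $g$, which we will guess. For a wrong guess it still runs in polynomial time and produces a drawing, though with no guarantee on the genus.

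\begin{definition}[Deep vertices and the skeleton]
A \emph{$G$-disk} is a closed disk in $\calS$ bounded by a cycle of $G$. A vertex $v$ is \emph{deep} if there are $G$-disks $D_1,\dots,D_{g+2}$ with $v\in\inter D_1$ and $D_j\subseteq\inter D_{j+1}$ for all $j\le g+1$. Let $U$ be the set of deep vertices. The \emph{skeleton} is $K=G\setminus U$.
\end{definition}

\begin{lemma}[Computing a skeleton]\label{lem:skeleton}
The set $U$ can be computed in polynomial time, and it has the following properties.
\begin{description}
\item{(1)} Some optimal drawing $\psi$ of $G$ shares every face of $\phi$ that is incident with $U$.
\item{(2)} The treewidth of $K$ is $O(g^2\sqrt h)$.
\end{description}
\end{lemma}

The proof is in Section~\ref{sec:skeleton}. Fix $\psi$ as in (1), and let $\calS^*$ be its surface. The algorithm does not know $\psi$.

We now cut out the part of $\calS$ that will be kept. Mark a point, called a \emph{port}, in the middle of each edge between $U$ and $K$. Consider a face incident with $U$, and a maximal subwalk $P$ of its boundary that lies in $K$; this may be a single vertex. Inside the face, draw a curve close to $P$ that joins the port just before $P$ to the port just after it. Call this curve a \emph{link}, and $P$ its \emph{support}. The link cuts off a small disk along $P$. Do this for all such faces and subwalks, keeping the interiors of the links disjoint.

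What remains of these faces, together with their boundaries, is a compact surface $\calT$, possibly disconnected or empty. We call it the \emph{core}. Each port is an end of two links, and the links form the boundary $\partial\calT$. The part of $G$ in $\calT$ consists of $G[U]$ and the half-edges from $U$ to the ports.

The core is glued together from polygons in a way that depends only on the boundary walks of the faces incident with $U$. So, by Lemma~\ref{lem:skeleton}(1), \emph{the same core, with the same ports and links, also lies in $\calS^*$}. The rest of $G$ is drawn by $\psi$ outside it.

\begin{definition}[Runs and framing]
Let $Q\subseteq V(K)$ be connected. The \emph{ports of $Q$} are those on edges with an end in $Q$. Delete from $\partial\calT$ the open middle third of every link whose support is not contained in $Q$. The remaining components that contain ports of $Q$ are the \emph{runs} of $Q$. Each is a circle or an interval, and all its ports are ports of $Q$.

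The \emph{framed graph} $Q^+$ consists of $G[Q]$, the half-edges from $Q$ to its ports, the runs of $Q$, and one \emph{closing edge} between the two ends of each interval run. Ports and ends of runs count as vertices. Thus each run gives a cycle in $Q^+$, called a \emph{frame}. We call $Q$ \emph{good} if $Q^+$ is planar, and \emph{bad} otherwise.
\end{definition}

Disjoint sets have disjoint runs. A single vertex is always good, since its framed graph consists of wheels, possibly subdivided or degenerate, that meet only in their common hub.

\begin{lemma}[Few bad sets]\label{lem:bad}
There are at most $g$ pairwise disjoint bad sets.
\end{lemma}

\begin{proof}
The framed graphs of disjoint sets can be drawn disjointly in $\calS^*$. Draw each $G[Q]$ and its half-edges as in $\psi$, outside the core. Draw the runs on $\partial\calT$, and each closing edge just inside $\calT$, alongside its run. Now apply Theorem~\ref{thm:blocks}.
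\end{proof}

\begin{lemma}[Partitioning the skeleton]\label{lem:partition}
Given a tree decomposition of $K$ of width $w$, we can partition $V(K)$ in polynomial time into good sets so that at most $\Delta g(w+1)$ edges of $K$ join different sets.
\end{lemma}

\begin{proof}
Root the decomposition, and let $\tau(v)$ be the highest node whose bag contains $v$. List the vertices by non-increasing depth of $\tau(v)$. Suppose that $v$ is the last vertex of a connected set $Q$. The nodes whose bags meet $Q$ form a subtree with top node $\tau(v)$. A neighbor of $Q$ that comes after $v$ occurs in this subtree, and also at a node no deeper than $\tau(v)$. It therefore lies in the bag of $\tau(v)$.

Start with $A=X=\emptyset$ and scan the list, skipping vertices that are in $X$. On reaching $v$, let $Q$ be the vertex set of the component of $K[A\cup\{v\}]$ that contains $v$. If $Q$ is good, add $v$ to $A$. If $Q$ is bad, add to $X$ the vertex $v$ and all neighbors of $Q$ in $K$ that come after $v$. These are at most $w+1$ vertices.

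Every component of $K[A]$ is good at all times. After a bad set $Q$ is found, all its neighbors in $K\setminus Q$ are in $X$, so no set tested later meets $Q$. The bad sets found are therefore disjoint, and Lemma~\ref{lem:bad} gives $|X|\le g(w+1)$. Output the components of $K[A]$ and the single vertices of $X$. Every edge between different sets has an end in $X$.
\end{proof}

\begin{lemma}[Redrawing the skeleton]\label{lem:glue}
Suppose that $V(K)$ is partitioned into good sets $Q_1,\dots,Q_q$, with $k$ edges of $K$ joining different sets. Then we can draw $G$ in polynomial time in a surface of Euler genus at most $g+6k$.
\end{lemma}

\begin{proof}
Draw each $Q_i^+$ in its own sphere. A frame has no chords, and deleting its vertices leaves $Q_i^+$ connected, so one side of the frame is a face. Remove these faces. Glue the resulting spheres with holes to $\calT$, identifying each run with its copy in $\partial\calT$. The two halves of each edge between $U$ and $K$ now meet at its port, so all of $G$ is drawn except for the $k$ edges. Erase the frames, fill any remaining boundary circles with disks, and add a handle for each missing edge. We obtain a drawing of $G$ in a closed surface $\calS'$. This surface is connected because $G$ is connected and meets every piece.

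Let $a$ and $b$ be the total numbers of circle runs and interval runs. The spheres with holes have total Euler characteristic $2q-a-b$, and gluing along the intervals lowers it by $b$. Hence
\[
\chi(\calS')\ \ge\ \chi(\calT)+2q-a-2b-2k .
\]
Let $p$ be the number of circles in $\partial\calT$, so that $a\le p$. Call a link \emph{broken} if its support lies in no single $Q_i$. The ends of the interval runs lie on broken links, two on each, so there are exactly $b$ broken links. The support of each contains one of the $k$ edges, and an edge lies in at most two supports. Thus $b\le2k$, and
\[
\chi(\calS')\ \ge\ \chi(\calT)+2q-p-6k .
\]

Now let $\calT'$ be the closure of $\calS^*\setminus\calT$. It has $p$ boundary circles. Each of its components contains a vertex of $K$, and hence one of the connected sets $Q_i$. So $\calT'$ has at most $q$ components, and
\[
2-g\ =\ \chi(\calT)+\chi(\calT')\ \le\ \chi(\calT)+2q-p .
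\]
Together these give $\chi(\calS')\ge2-g-6k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $G$ be 2-connected and nonplanar, and write $\gamma=\eg(G)$. Given a cellular drawing of Euler genus $h\ge\gamma$, apply Lemma~\ref{lem:skeleton} with parameter $\gamma$. Theorem~\ref{thm:fhl} gives a tree decomposition of the skeleton of width $w=O(\gamma^2\sqrt{h\log2h})$. Lemmas~\ref{lem:partition} and~\ref{lem:glue}, followed by capping, give a cellular drawing of Euler genus at most
\[
\gamma+6\Delta\gamma(w+1)\ =\ O\bigl(\Delta\gamma^3\sqrt{h\log2h}\bigr).
\]

Start from an arbitrary rotation system, whose Euler genus is at most $|E(G)|$, and repeat this step as long as the genus drops. There are at most $|E(G)|$ rounds. The Euler genus $h$ of the best drawing found satisfies $h=O(\Delta\gamma^3\sqrt{h\log2h})$. Thus $h/\log2h=O(\Delta^2\gamma^6)$, and so
\begin{equation}\label{eq:bound}
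h\ \le\ c\,\Delta^2\gamma^6\log(\Delta\gamma+2)
\end{equation}
for an absolute constant $c$. Since $\gamma$ is unknown, we try every value from $1$ to $|E(G)|$ and keep the best drawing.

For a general graph $G$, treat each nonplanar block in this way, draw the planar blocks in spheres, and take the connected sum of the surfaces. By Theorem~\ref{thm:blocks}, the resulting drawing satisfies \eqref{eq:bound} with $\gamma=\eg(G)$. Output it if its Euler genus is at most $c\,\Delta^2g^6\log(\Delta g+2)$. Otherwise $\eg(G)>g$.
\end{proof}

\section{Computing a skeleton}\label{sec:skeleton}

The three lemmas of this section together prove Lemma~\ref{lem:skeleton}. Recall that $G$ is 2-connected and that $h\ge g=\eg(G)\ge1$.

\begin{lemma}[Finding the deep vertices]\label{lem:find}
Whether a vertex $v$ is deep can be decided in polynomial time.
\end{lemma}

\begin{proof}
Let $Z$ be a vertex or a $G$-disk, and let $B$ be the union of the closed faces that meet $Z$. Suppose that $Z$ lies in the interior of a $G$-disk $D'$. Then $B\subseteq D'$. The interior of $B$ is connected and contains $Z$. So the outer boundary of $B$, viewed in $D'$, is a cycle, and it bounds a $G$-disk $D\subseteq D'$ with $Z\subseteq\inter D$.

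The complement of $D$ is a component of $\calS\setminus B$. Only one component can have a disk as its complement: otherwise some cycle would bound a disk on both sides, and $\calS$ would be a sphere. Thus $D$ does not depend on $D'$. It is the smallest $G$-disk with $Z$ in its interior, and we find it, or learn that there is none, by testing each component of $\calS\setminus B$.

Start with $Z=\{v\}$ and repeatedly replace $Z$ by $D$. The vertex $v$ is deep exactly when this succeeds $g+2$ times.
\end{proof}

\begin{lemma}[Agreement with an optimal drawing]\label{lem:agree}
Let $\psi$ be an optimal drawing that shares as many faces with $\phi$ as possible. Then $\psi$ shares every face of $\phi$ that is incident with a deep vertex.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_{g+2}$ witness that $v$ is deep. For $j=g+1,\dots,1$ in turn, enlarge $D_j$ to a maximal $G$-disk inside $\inter D_{j+1}$. Let $C_j$ be the cycle bounding $D_j$, and let $G_j$ be the subgraph that $\phi$ draws in $\calS\setminus\inter D_j$. Each $G_j$ is connected, and $G_{j+1}\subseteq G_j\setminus V(C_j)$.

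For $j\le g+1$, we claim that $C_j$ has no chord in $G_j$ and that $G_j\setminus V(C_j)$ is connected. A chord, or a component other than the one containing $G_{j+1}$, would be drawn in $\inter D_{j+1}$. By 2-connectivity, it would give a path in $\inter D_{j+1}$ that has distinct ends on $C_j$ and otherwise avoids $D_j$. This path and an arc of $C_j$ would bound a larger $G$-disk, contrary to maximality.

Restrict $\psi$ to $G_j$ and cap it. Let $\calS_j$ be the resulting surface and $g_j$ its Euler genus. Since $g\ge g_1\ge\dots\ge g_{g+2}\ge0$, we have $g_j=g_{j+1}$ for some $j\le g+1$. Then $G_{j+1}$ is already cellular in $\calS_j$. The cycle $C_j$ lies in one of its faces, so $C_j$ bounds a disk $F\subseteq\calS_j$ disjoint from $G_{j+1}$. By the claim, the interior of $F$ is a face of $G_j$.

Replace $F$ by $D_j$, with everything that $\phi$ draws in it. This gives a drawing $\psi'$ of $G$ of Euler genus $g_j\le g$, so $\psi'$ is optimal. It shares every face of $\phi$ inside $D_j$.

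Now consider a face outside $D_j$ that $\phi$ shares with $\psi$. Its boundary walk lies in $G_j$, so it is also a face of $G_j$ in $\calS_j$. The walk is not $C_j$, since $\calS$ is not a sphere. Hence this face survives in $\psi'$.

So $\psi'$ shares with $\phi$ all the faces that $\psi$ does, and all the faces in $D_j$. By the choice of $\psi$, the faces in $D_j$ were shared already. They include all the faces incident with $v$.
\end{proof}

\begin{lemma}[The treewidth of the skeleton]\label{lem:tw}
The treewidth of $K$ is $O(g^2\sqrt h)$.
\end{lemma}

\begin{proof}
Let $s=\lceil\sqrt{h+1}\,\rceil$ and $r=(2g+6)s+1$. By Theorem~\ref{thm:grid}, it suffices to show that $K$ has no $(r\times r)$-grid minor. Suppose that it has one. Represent each grid vertex by a tree in $K$, and each grid edge by one edge between the corresponding trees.

Take every $(2g+6)$-th row and column, starting with the first, and let $R\subseteq K$ be the connected subgraph that represents them. The rest of the grid falls into $s^2\ge h+1$ subgrids of side $2g+5$. These are represented by disjoint connected subgraphs $H_1,\dots,H_{s^2}$, each joined to $R$ by edges.

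Choose disjoint thin closed neighborhoods $N_i$ of the $H_i$ in $\calS$. Let $\calS_0$ be the closure of the component of $\calS\setminus\bigcup_iN_i$ that contains $R$. Since $H_i$ is joined to $R$, each $N_i$ contributes a boundary circle to $\calS_0$. Therefore
\[
\chi(\calS_0)\ \le\ 2-s^2\ <\ 2-h\ =\ \chi(\calS).
\]
So the closure of some component of $\calS\setminus\calS_0$ has positive Euler characteristic, and is a disk $D$. Its boundary belongs to some $N_i$. Then $H_i\subseteq\inter D$, and each chosen edge from $H_i$ to $R$ crosses $\partial D$ exactly once.

The $i$-th subgrid consists of a center and $g+2$ concentric rings. Let $v$ be a vertex in the tree of the center. Let $C_1,\dots,C_{g+2}$ be cycles in $H_i$ that follow the rings, listed from the inside out.

Place $D$ in the plane, and extend the chosen edges from $H_i$ to $R$ to a single new vertex $z$ outside $D$. Contracting the trees gives a plane drawing of the subgrid with $z$ adjacent to its whole perimeter. This graph is 3-connected, so by Whitney's theorem each ring separates $z$ from the center and from the smaller rings. The contractions do not move anything across a ring. Hence the disk in $D$ bounded by $C_j$ contains $v$ and $C_1,\dots,C_{j-1}$ in its interior. These $g+2$ disks show that $v$ is deep, contradicting $v\in V(K)$.
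\end{proof}

\end{document}
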